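# A short proof of projection and positivity for star reducible Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of R.M. Green's theorem on the Temperley–Lieb quotient of the Hecke algebra of a star reducible Coxeter group. The theorem says that the fully commutative Kazhdan–Lusztig basis elements project to the canonical basis, that this basis obeys a truncated Kazhdan–Lusztig multiplication rule with nonnegative structure constants, and that Property W holds. The proof consists of three inductions on length. It uses neither heaps nor the monomial basis, and it assumes no positivity theorem.

## Introduction

Let $(W,S)$ be a Coxeter system with Hecke algebra $\mathcal H$, and write $W_c$ for its set of fully commutative elements [14]. The generalized Temperley–Lieb algebra of Fan [3] and Graham [4] is a quotient $TL=\mathcal H/J$, for which Green and Losonczy [8] constructed a canonical basis $\{c_w:w\in W_c\}$. In [9] they asked when $c_w$ is the image of the Kazhdan–Lusztig basis element $C'_w$, and conjectured that the structure constants of the $c$-basis are nonnegative. Types $A$, $B$ and $D$ were treated in [9, 11]. The obstacle is that $J$ need not be spanned by Kazhdan–Lusztig basis elements, as one sees already in type $D_4$. Even the positivity theorem of Elias and Williamson [2] therefore does not pass directly to the quotient.

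Green's theorem [6, Theorem 4.6] settles both questions for star reducible Coxeter groups, a class that contains all the finite ones. His argument first establishes a degree bound called Property W, using the homology of heaps [5], the monomial basis, and a structure theorem for reduced expressions of arbitrary elements. The remaining assertions are then drawn from [7, §§5–6]. Pohlmann [13] later found that a proposition used along the way needed correction, and he reproved Property W by an analysis of boundary vertices in heaps.

We shall prove the whole theorem (Theorem 4.2) in the opposite order. We first show (Proposition 3.2) that for $w\in W_c$, the terms of $C'_sC'_w$ indexed outside $W_c$ add up to an element of $J$, while the other terms have nonnegative coefficients. The individual terms indexed outside $W_c$ never have to be understood, because star operations preserve the property that their sum lies in $J$. This gives the multiplication rule for the images of the $C'_w$. A single estimate (Lemma 4.1) then identifies these images with the $c_w$ and yields Property W. Positivity of all the structure constants follows from one more induction.

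The tools in §2 are known. The calculus of strings is due to Kazhdan and Lusztig [10, §4] and Lusztig [12, §10], and the idea of using dihedral computations to obtain positivity in $TL$ is Green's [7, §6]. We prove what we need of this material. The new steps are Proposition 3.2 and Lemma 4.1. Beyond standard facts about Coxeter groups, the only results we quote are Theorems 1.1 and 1.2, which hold for every Coxeter group.

## 1. Preliminaries

We write $\ell$ for the length function on $W$, $<$ for the Bruhat order, $m(s,t)$ for the order of $st$, and $L(w)=\{s\in S:sw<w\}$. An element *begins* (or *ends*) with a word if one of its reduced expressions does.

A *braid factor* of a word is a run $sts\cdots$ of $m(s,t)$ consecutive letters, where $2<m(s,t)<\infty$. It represents the longest element $w_{st}$ of $\langle s,t\rangle$. The set $W_c$ consists of the elements having no reduced expression with a braid factor. By the word property [1, Theorem 3.3.1], the reduced expressions of an element of $W_c$ differ only by commutations, whereas any reduced expression of an element outside $W_c$ acquires a braid factor after suitable commutations. An element $sw\notin W_c$ with $s\in S$ and $w\in W_c$ is called *weakly complex*.

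Let $I=\{s,t\}$ be a noncommuting pair with $m=m(s,t)\le\infty$, and let $z$ be the shortest element of the coset $\langle s,t\rangle z$. The sequence
$$y_1=tz,\quad y_2=stz,\quad y_3=tstz,\quad\dots\qquad(y_j\text{ defined for }1\le j<m)$$
is a *left $I$-string*, as is the sequence with $s$ and $t$ exchanged. An element $y$ lies in a left $I$-string exactly when $|L(y)\cap I|=1$. We put ${}^*y_j=y_{j+1}$ and ${}_*y_j=y_{j-1}$ when these exist. Passing from $y$ to ${}_*y$ is a *left star reduction*. Right strings and right star reductions are defined symmetrically.

The group $W$ is *star reducible* if left and right star reductions take each element of $W_c$ to a product of commuting generators. We use this hypothesis in the following form.

> **(F)** Every element of $W_c$ is a product of commuting generators, or begins or ends with two noncommuting generators.

Observe that if $w\in W_c$ begins with a noncommuting pair $st$, then $w$ is a term $y_k$ with $k\ge2$ of a left $\{s,t\}$-string.

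Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A^-=\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. The Hecke algebra $\mathcal H$ has $\mathcal A$-basis $\{\widetilde T_w:w\in W\}$, where $\widetilde T_s\widetilde T_w=\widetilde T_{sw}$ if $sw>w$, and $(\widetilde T_s-v)(\widetilde T_s+v^{-1})=0$. The bar involution is the ring automorphism that inverts $v$ and each $\widetilde T_s$.

**Theorem 1.1** (Kazhdan, Lusztig [10, Theorem 1.1 and §2.3]). *For each $w\in W$ there is a unique bar-invariant element $C'_w\in\widetilde T_w+\sum_{y<w}v^{-1}\mathcal A^-\widetilde T_y$. Let $\mu(y,w)$ be the coefficient of $v^{-1}\widetilde T_y$ in $C'_w$.*

(i) *For $s\in S$ we have $C'_s=\widetilde T_s+v^{-1}$ and*
$$C'_sC'_w=\begin{cases}\delta C'_w&\text{if }sw<w,\\ C'_{sw}+\sum_{sy<y}\mu(y,w)C'_y&\text{if }sw>w.\end{cases}$$

(ii) *If $y<w$ and $t\in L(w)\setminus L(y)$, then $\mu(y,w)$ is $1$ when $y=tw$ and $0$ otherwise.*

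Inverting the unitriangular change of basis gives
$$\widetilde T_w\in C'_w+\sum_{y<w}v^{-1}\mathcal A^-C'_y.\tag{1}$$
For $t\in S$, let $\mathcal H_t=\{h\in\mathcal H:C'_th=\delta h\}$. By part (i), this right ideal contains $C'_t\mathcal H$ and is spanned by the $C'_y$ with $ty<y$.

Let $J$ be the two-sided ideal generated by the elements
$$\sum_{u\in\langle s,t\rangle}v^{\ell(u)}\widetilde T_u=v^{m(s,t)}C'_{w_{st}}\qquad(2<m(s,t)<\infty).$$
Write $\theta:\mathcal H\to TL=\mathcal H/J$ for the quotient map, and put $\widetilde t_w=\theta(\widetilde T_w)$. The bar involution preserves $J$, so it descends to $TL$. Let $\mathcal L$ be the $\mathcal A^-$-span of $\{\widetilde t_w:w\in W_c\}$.

**Theorem 1.2** (Graham [4, Theorem 6.2]; Green, Losonczy [8, Theorem 2.3]). *The $\widetilde t_w$ with $w\in W_c$ form an $\mathcal A$-basis of $TL$. For each $w\in W_c$, the coset $\widetilde t_w+v^{-1}\mathcal L$ contains exactly one bar-invariant element, denoted by $c_w$.*

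Until we have proved that $c_w=\theta(C'_w)$, we write
$$g_w=\theta(C'_w)\quad\text{if }w\in W_c,\qquad g_w=0\quad\text{if }w\notin W_c.$$
If $y\notin W_c$, the defining relations of $TL$ express $\widetilde t_y$ in terms of elements $\widetilde t_z$ with $\ell(z)<\ell(y)$. Hence, for $w\in W_c$,
$$g_w\in\widetilde t_w+\sum_{y\in W_c,\ \ell(y)<\ell(w)}\mathcal A\,\widetilde t_y.\tag{2}$$
In particular, $\{g_w:w\in W_c\}$ is an $\mathcal A$-basis of $TL$.

The anti-automorphism $\widetilde T_w\mapsto\widetilde T_{w^{-1}}$ preserves $J$ and sends $C'_w$ to $C'_{w^{-1}}$, and $W_c$ is closed under inversion. Every statement below therefore has a right-handed version.

## 2. Strings

In §2, the Coxeter group $W$ is arbitrary. Our first lemma goes back to Stembridge [14]; compare [7, Lemmas 4.5 and 4.6].

**Lemma 2.1.** *Let $w\in W_c$ and $s\in S$, and suppose that $sw\notin W_c$.*

(i) *The generator $s$ occurs in $w$.*

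(ii) *If $r\in L(w)$ does not commute with $s$, then $r\in L(sw)$.*

(iii) *If $t\in L(w)$ commutes with $s$, then $stw\notin W_c$.*

*Consequently, each string lies either in $W_c$ or in its complement.*

*Proof.* We must have $sw>w$. Put $s$ in front of a reduced expression for $w$, and apply commutations until a braid factor appears. Deleting the added letter leaves a reduced expression for $w$, so that letter belongs to the braid factor. It commutes with everything to its left, so it is the first letter of the factor. We thus have reduced expressions
$$sw=\mathbf a\,(sps\cdots)\,\mathbf b,\qquad w=\mathbf a\,(ps\cdots)\,\mathbf b,$$
where the first bracket is a braid factor and every letter of $\mathbf a$ commutes with $s$. This proves (i).

Since $w\in W_c$, the first occurrence in the second word of any element of $L(w)$ commutes with all the letters to its left. In (ii), the first $r$ must therefore precede the bracketed $s$, and it cannot lie in $\mathbf a$. So $r=p$, this letter commutes with $\mathbf a$, and $sw$ begins with $w_{sr}$. In (iii), we have $t\ne s,p$, so the first $t$ lies in $\mathbf a$ or $\mathbf b$. Deleting it from the first word gives a reduced expression for $tsw=stw$ that still has a braid factor.

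Finally, consider consecutive terms of a left $I$-string. If $y_{j+1}\in W_c$, then clearly $y_j\in W_c$. If $y_j\in W_c$ but $y_{j+1}\notin W_c$, then (ii) gives $I\subseteq L(y_{j+1})$, which is impossible. ∎

**Definition 2.2.** For $h=\sum_y a_yC'_y\in\mathcal H$, put
$$h_{\mathrm c}=\sum_{y\in W_c}a_yC'_y,\qquad h_{\mathrm n}=h-h_{\mathrm c},\qquad\varepsilon(h)=\theta(h_{\mathrm n}).$$
Let $\mathcal K$ be the $\mathcal A$-module $\{h\in J:h_{\mathrm c}=0\}$. We call $h$ *good* if $\varepsilon(h)=0$ and $a_y\in\mathbb Z^{\ge0}$ for all $y\in W_c$. Equivalently, $h$ is good if it is congruent modulo $\mathcal K$ to a (possibly empty) sum of elements $C'_y$ with $y\in W_c$.

For the rest of §2, fix a noncommuting pair $I=\{s,t\}$ and put $m=m(s,t)$. Let $E_I=\mathcal H_s\cap\mathcal H_t$. This is the span of the $C'_z$ with $I\subseteq L(z)$, and it is stable under left multiplication by $C'_s$ and $C'_t$. We have
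$$E_I\subseteq\mathcal K.\tag{3}$$
Indeed, if $I\subseteq L(z)$, then $m<\infty$ and $z$ begins with $w_{st}$, so $z\notin W_c$. Moreover, $\widetilde T_s$ and $\widetilde T_t$ both multiply $C'_z$ by $v$, so the generator of $J$ attached to $I$ multiplies $C'_z$ by a nonzero scalar. Since $TL$ is a free $\mathcal A$-module, $C'_z\in J$.

Define $\Phi_k=\Phi_k^{s,t}\in\mathcal H$ by the Chebyshev recursion
$$\Phi_0=0,\qquad\Phi_1=1,\qquad\Phi_{k+1}=\begin{cases}C'_s\Phi_k-\Phi_{k-1}&\text{if $k$ is odd},\\ C'_t\Phi_k-\Phi_{k-1}&\text{if $k$ is even}.\end{cases}$$
Thus $\Phi_2=C'_s$.

**Lemma 2.3.** *Let $y_1,y_2,\dots$ be a left $I$-string, suppose that $ty_j<y_j$, and let $1\le k<m$. Then*
$$\Phi_kC'_{y_j}\equiv\sum_iC'_{y_i}\pmod{E_I},$$
*summed over the $i\equiv j+k-1\pmod 2$ with $|j-k|<i<\min(j+k,\,2m-j-k)$. In particular, modulo $E_I$:*

(i) *$C'_sC'_{y_j}\equiv C'_{{}^*y_j}+C'_{{}_*y_j}$, where undefined terms are omitted;*

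(ii) *if $j=1$, then $\Phi_kC'_{y_1}\equiv C'_{y_k}$.*

*Proof.* For $0<i<m$, let $e_i$ be the class of $C'_{y_i}$ in $\mathcal H/E_I$. Extend the definition to all $i\in\mathbb Z$ by requiring $e_{-i}=-e_i$ and, if $m<\infty$, $e_{2m-i}=-e_i$. In particular $e_0=0$, and $e_m=0$ if $m<\infty$. We claim that
$$C'_re_i=e_{i-1}+e_{i+1},$$
where $r=s$ if $i\equiv j\pmod 2$ and $r=t$ otherwise.

Suppose that $0<i<m$, and let $r'$ be the other element of $I$, so that $L(y_i)\cap I=\{r'\}$. Expand $C'_rC'_{y_i}$ by Theorem 1.1 (i). The leading term has class $e_{i+1}$. Any other term $C'_z$ that is not in $E_I$ has $r'\notin L(z)$, so by Theorem 1.1 (ii) it has $z=r'y_i$ and coefficient $1$. This term is present exactly when $r\in L(r'y_i)$, that is, when $i\ge2$. This proves the claim for $0<i<m$, and the reflection rules extend it to all $i$.

Induction on $k$ now gives
$$\Phi_ke_j=e_{j-k+1}+e_{j-k+3}+\dots+e_{j+k-1}.$$
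Each term with $i<0$ cancels against $e_{-i}$, and each term with $i>m$ cancels against $e_{2m-i}$. These cancellations do not overlap, because $k<m$. What remains is the stated sum. ∎

**Lemma 2.4.** *Let $h\in\mathcal H_t$ and $1\le k<m$.*

(i) *We have $\varepsilon(\Phi_kh)=\theta(\Phi_k)\,\varepsilon(h)$.*

(ii) *If $h\in\mathcal K$, then $\Phi_kh\in\mathcal K$. If $h$ is good, then $\Phi_kh$ is good.*

*Proof.* The element $h$ is a combination of elements $C'_y$ with $ty<y$. For each such $y$, either $C'_y\in E_I$ or $y$ lies in a left $I$-string. By Lemmas 2.1 and 2.3, $\Phi_kC'_y$ is congruent modulo $E_I$ to a sum of elements $C'_z$, where all the $z$ lie in $W_c$ if $y$ does, and none of them does otherwise. Together with (3), this shows that $(\Phi_kh)_{\mathrm n}\equiv\Phi_kh_{\mathrm n}\pmod J$, which is (i). It also shows that the coefficients of $(\Phi_kh)_{\mathrm c}$ are sums of coefficients of $h_{\mathrm c}$, and (ii) follows. ∎

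## 3. Multiplication by a generator

From now on, $W$ is star reducible. The following case division is a shorter relative of [7, Lemma 6.9].

**Lemma 3.1.** *Let $w\in W_c$ and $s\in S$ satisfy $sw>w$. Then at least one of the following holds:*

(a) *$s$ does not occur in $w$;*

(b) *some element of $L(w)$ does not commute with $s$;*

(c) *$w$ ends with two noncommuting generators, or begins with two noncommuting generators that both commute with $s$;*

(d) *$w$ begins with $tr$, where $st=ts$, the generator $r$ commutes with neither $s$ nor $t$, and $r\in L(stw)$.*

*Proof.* Suppose first that $sw\in W_c$, and apply (F) to $sw$. If $sw$ is a product of commuting generators, then (a) holds. Otherwise, choose a reduced expression for $sw$ that begins or ends with a noncommuting pair. The first $s$ in this word commutes with everything to its left, and deleting it gives a reduced expression for $w$. In particular, it is not the second letter of the pair. If it is the first letter of the pair, we have (b) when the pair is at the beginning and (a) when the pair is at the end. If it is outside the pair, we have (c).

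Now suppose that $sw\notin W_c$, and apply (F) to $w$. By Lemma 2.1 (i), $s$ occurs in $w$. Since $s\notin L(w)$, the element $w$ is not a product of commuting generators. If (b) and (c) both fail, $w$ must therefore begin with a noncommuting pair $tr$ such that $s$ commutes with $t$ but not with $r$. Lemma 2.1 (iii) gives $stw\notin W_c$. Lemma 2.1 (ii), applied to $tw$, then gives $r\in L(stw)$. ∎

**Proposition 3.2.** *If $w\in W_c$ and $sw>w$, then $C'_sC'_w$ is good.*

*Proof.* We use induction on $\ell(w)$, for all $s$ at once, and follow the cases of Lemma 3.1.

In case (a), no $y<w$ has $sy<y$, so $C'_sC'_w=C'_{sw}$. We have $sw\in W_c$ by Lemma 2.1 (i).

In case (b), we apply Lemma 2.4 (ii) with $h=C'_w$ and $k=2$.

In case (c), suppose that $w$ begins with a noncommuting pair $I$ whose members commute with $s$. Then $w=y_k$ in a left $I$-string, with $k\ge2$. Write $I=\{r,t\}$ with $ty_1<y_1$. Left multiplication by $C'_s$ commutes with $\Phi_k^{r,t}$ and preserves both $\mathcal H_t$ and $E_I$. Lemma 2.3 (ii) therefore gives
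$$C'_sC'_w\equiv\Phi_k^{r,t}\,C'_sC'_{y_1}\pmod{E_I}.$$
We have $sy_1>y_1$, since $sw>w$. So $C'_sC'_{y_1}$ is good by induction, and it lies in $\mathcal H_t$. Lemma 2.4 (ii) and (3) finish the argument. If instead $w$ ends with a noncommuting pair, we use the same argument with a right string. No condition on $s$ is then needed, because left and right multiplications commute.

In case (d), put $u=tw$ and $z=ru$. The element $u$ lies in $W_c$ and has $r\in L(u)$, so it belongs to a left $\{r,t\}$-string and to a left $\{r,s\}$-string. In the first string, its successor is $w$, and it has a predecessor, namely $z$, exactly when $tz<z$. In the second string it is the last term, because $r,s\in L(su)$. As $m(r,s)\ge3$, it has the predecessor $z$ there, and so $sz<z$. Lemma 2.3 (i) now gives
$$C'_tC'_u=C'_w+\eta\,C'_z+h_1,\qquad C'_sC'_u=C'_z+h_2,$$
where $h_1\in E_{\{r,t\}}$, $h_2\in E_{\{r,s\}}$, and $\eta$ is $1$ if $tz<z$ and $0$ otherwise.

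Both $h_1$ and $h_2$ lie in $\mathcal K\cap\mathcal H_r$. Hence $C'_sh_1$ and $C'_th_2$ lie in $\mathcal K$, by Lemma 2.4 (ii) with $k=2$. Multiply the first equation on the left by $C'_s$ and the second by $C'_t$. Since these two elements commute, we obtain
$$C'_sC'_w\equiv C'_tC'_z-\eta\,\delta\,C'_z\pmod{\mathcal K}.$$
If $tz<z$, the right-hand side is zero. Otherwise it is $C'_tC'_z$, which is good by induction. ∎

**Corollary 3.3.** *Let $w\in W_c$ and $s\in S$.*

(i) *We have $\varepsilon(C'_sC'_w)=0$ and*
$$g_sg_w=\begin{cases}\delta g_w&\text{if }sw<w,\\ g_{sw}+\sum_{sy<y}\mu(y,w)g_y&\text{if }sw>w.\end{cases}$$
*In the second case, the coefficients $\mu(y,w)$ with $y\in W_c$ and $sy<y$ are nonnegative.*

(ii) *If $a\in TL$ satisfies $g_sa=\delta a$, then $a$ involves only basis elements $g_y$ with $sy<y$.*

*Proof.* Part (i) follows from Proposition 3.2 on applying $\theta$ to Theorem 1.1 (i). By (i), the element $g_sa$ involves only such basis elements, which gives (ii). ∎

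## 4. Main results

In §4, we compare the $g$-basis with the $\widetilde t$-basis. Let $\Lambda$ be the $\mathcal A^-$-span of $\{g_w:w\in W_c\}$. Corollary 3.3 (i) shows that $g_s\Lambda\subseteq v\Lambda$, and that $g_sg_y\in\Lambda$ whenever $sy>y$.

**Lemma 4.1.** *For every $w\in W_c$ we have:*

(i) *$\varepsilon(\widetilde T_w)\in v^{-2}\Lambda$;*

(ii) *$\varepsilon(C'_s\widetilde T_w)\in v^{-1}\Lambda$ for all $s\in S$.*

*Proof.* We first show that (i) implies (ii) for the same $w$. Put $f=(\widetilde T_w)_{\mathrm n}$, so that $\theta(f)=\varepsilon(\widetilde T_w)$. By Corollary 3.3 (i),
$$\varepsilon(C'_s\widetilde T_w)=\varepsilon(C'_sf)=g_s\,\varepsilon(\widetilde T_w)-\theta\big((C'_sf)_{\mathrm c}\big).$$
The first term on the right lies in $v^{-1}\Lambda$ by (i). By (1), $f$ is a $v^{-1}\mathcal A^-$-combination of elements $C'_y$ with $y\notin W_c$. For such $y$, the element $(C'_sC'_y)_{\mathrm c}$ is zero if $sy<y$, and has integer coefficients if $sy>y$. The second term therefore lies in $v^{-1}\Lambda$ as well.

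We now prove (i) by induction on $\ell(w)$. If $w$ is a product of commuting generators, then every $y\le w$ lies in $W_c$, and $\varepsilon(\widetilde T_w)=0$ by (1). Otherwise, by (F) and symmetry, we may assume that $w=stu$ with $\ell(w)=\ell(u)+2$, where $s$ and $t$ do not commute. Put
$$h=C'_t\widetilde T_u=\widetilde T_{tu}+v^{-1}\widetilde T_u\in\mathcal H_t.$$
Then
$$\widetilde T_w=(C'_s-v^{-1})\widetilde T_{tu}=C'_sh-v^{-1}C'_s\widetilde T_u-v^{-1}\widetilde T_{tu}.$$
By (ii) for $u$ and (i) for $tu$, the map $\varepsilon$ sends the last two terms into $v^{-2}\Lambda$.

For the first term, Lemma 2.4 (i) gives $\varepsilon(C'_sh)=g_s\varepsilon(h)$, and $\varepsilon(h)\in v^{-2}\Lambda$ by induction. Since $h_{\mathrm n}\in\mathcal H_t$, we have $g_t\varepsilon(h)=\delta\varepsilon(h)$. By Corollary 3.3 (ii), $\varepsilon(h)$ involves only elements $g_y$ with $y\in W_c$ and $ty<y$. Each such $y$ has $sy>y$, so that $g_sg_y\in\Lambda$. Hence $g_s\varepsilon(h)\in v^{-2}\Lambda$, as required. ∎

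We can now prove [6, Theorem 4.6]. In the statement, $c_z$ means $0$ if $z$ is undefined or lies outside $W_c$.

**Theorem 4.2.** *The following hold for every star reducible Coxeter group $W$.*

(i) *(Property W.) Every weakly complex element $x$ satisfies $\widetilde t_x\in v^{-1}\mathcal L$.*

(ii) *For $w\in W_c$ and $s\in S$,*
$$c_sc_w=\begin{cases}\delta c_w&\text{if }sw<w,\\ c_{sw}+\sum_{sy<y}\mu(y,w)c_y&\text{if }sw>w.\end{cases}$$

(iii) *If $s,t\in S$ do not commute and $w\in W_c$ has $tw<w$, then $c_sc_w=c_{{}^*w}+c_{{}_*w}$, the stars being taken in the left $\{s,t\}$-string of $w$.*

(iv) *For $w\in W_c$, we have $\theta(C'_w)=c_w$.*

(v) *For $x,y\in W_c$, the product $c_xc_y$ is a $\mathbb Z^{\ge0}[\delta]$-combination of the $c$-basis.*

*Proof.* Applying $\theta$ to (1) shows that, for every $x\in W$,
$$\widetilde t_x\in g_x+\varepsilon(\widetilde T_x)+v^{-1}\Lambda.\tag{4}$$
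For $w\in W_c$, Lemma 4.1 (i) turns this into $\widetilde t_w\in g_w+v^{-1}\Lambda$. In view of (2), the change of basis between the $\widetilde t_w$ and the $g_w$ is unitriangular over $\mathcal A^-$, so $\Lambda=\mathcal L$. Thus $g_w$ is a bar-invariant element of $\widetilde t_w+v^{-1}\mathcal L$, and $g_w=c_w$. This proves (iv). Part (ii) is now Corollary 3.3 (i), and part (iii) follows from Lemma 2.3 (i), Lemma 2.1 and (3).

For (i), write $x=sw$ with $w\in W_c$. Then $\widetilde T_x=C'_s\widetilde T_w-v^{-1}\widetilde T_w$, so Lemma 4.1 gives $\varepsilon(\widetilde T_x)\in v^{-1}\mathcal L$. Since $g_x=0$, the assertion follows from (4).

For (v), let $\mathcal C$ be the set of $\mathbb Z^{\ge0}[\delta]$-combinations of the $c$-basis. We show by induction on $\ell(x)$ that $c_x\mathcal C\subseteq\mathcal C$. Fix $y\in W_c$ and apply (F) to $x$.

If $x$ is a product of commuting generators, then $c_x$ is the product of the corresponding elements $c_s$, by (ii). Each of these preserves $\mathcal C$, by Corollary 3.3 (i).

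Suppose that $x$ begins with a noncommuting pair. Then $x=x_k$ in a left $\{s,t\}$-string, where $k\ge2$ and $tx_1<x_1$. Lemma 2.3 (ii) gives $c_xc_y=\theta(\Phi_k)\,c_{x_1}c_y$. By induction $c_{x_1}c_y\in\mathcal C$, and by Corollary 3.3 (ii) this product involves only elements $c_z$ with $tz<z$. Lemma 2.3 shows that $\theta(\Phi_k)$ takes each such $c_z$ to a sum of basis elements. Hence $c_xc_y\in\mathcal C$.

Finally, suppose that $x$ ends with a noncommuting pair but does not begin with one. Then $x=x_k$ in a right $\{s,t\}$-string, where $k\ge2$ and $x_1t<x_1$. Let $d=tst\cdots$ have $k$ letters. Then $d\in W_c$ is a final segment of $x$, and $d\ne x$ because $d$ begins with a noncommuting pair. Let $\Psi\in TL$ be the image of the right-handed version of $\Phi_k$. Lemma 2.3 (ii), applied to the right strings starting at $x_1$ and at $t$, gives $c_x=c_{x_1}\Psi$ and $c_d=c_t\Psi$. Therefore
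$$c_{x_1}c_d=c_{x_1}c_t\Psi=\delta c_x.$$
Both $x_1$ and $d$ are shorter than $x$, so $\delta c_xc_y\in\mathcal C$ by induction. The coefficients of $c_xc_y$ are bar-invariant Laurent polynomials, so they lie in $\mathbb Z[\delta]$. We may therefore cancel $\delta$ and conclude that $c_xc_y\in\mathcal C$. ∎

## 5. Concluding remarks

When $J$ is spanned by the $C'_y$ with $y\notin W_c$, the map $\varepsilon$ vanishes, and our deduction of Theorem 4.2 (iv) from (4) reduces to the argument of [9, Proposition 1.2.3]. Lemma 4.1 says that for a star reducible group, the error in that argument is always small enough to ignore.

Star reducibility enters only through (F), and the classification of star reducible groups in [6, Theorem 6.3] plays no part. Nor have we used the intermediate statement [6, Theorem 4.3], that $\widetilde t_w\in\mathcal L$ for every $w\in W$. The proof of that statement in [6] relies on parts (iii) and (iv) of [7, Proposition 4.10], which are respectively amended and discarded in [13, §2.1]. We make no claim about it here.

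## References

Numbered statements in [6, 7, 9] refer to the arXiv versions.

[1] A. Björner and F. Brenti, *Combinatorics of Coxeter groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[2] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014), 1089–1136.

[3] C.K. Fan, *Structure of a Hecke algebra quotient*, J. Amer. Math. Soc. 10 (1997), 139–167.

[4] J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

[5] R.M. Green, *Acyclic heaps of pieces, I*, J. Algebraic Combin. 19 (2004), 173–196.

[6] R.M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. 48 (2006), 583–609; arXiv:math/0509363.

[7] R.M. Green, *Generalized Jones traces and Kazhdan–Lusztig bases*, J. Pure Appl. Algebra 211 (2007), 744–772; arXiv:math/0509362.

[8] R.M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. 6 (1999), 213–222.

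[9] R.M. Green and J. Losonczy, *A projection property for Kazhdan–Lusztig bases*, Internat. Math. Res. Notices (2000), no. 1, 23–34; arXiv:math/9908011.

[10] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[11] J. Losonczy, *The Kazhdan–Lusztig basis and the Temperley–Lieb quotient in type D*, J. Algebra 233 (2000), 1–15.

[12] G. Lusztig, *Cells in affine Weyl groups*, in Algebraic groups and related topics, Adv. Stud. Pure Math. 6, North-Holland, 1985, 255–287.

[13] B.G. Pohlmann, *Structural properties of acyclic heaps with applications to Kazhdan–Lusztig theory*, Ph.D. thesis, University of Colorado at Boulder, 2008; arXiv:0810.0842.

[14] J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996), 353–385.
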